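\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathop{\mathrm{vol}}\nolimits}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\re}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\im}{\mathop{\mathrm{Im}}\nolimits}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\begin{document}

\title{\textbf{\Large Propagating states in curved quantum layers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the nature of the essential spectrum of the Dirichlet Laplacian
in layers built over complete submanifolds of dimension $n\ge2$
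and any codimension.
We prove that the absolutely continuous spectrum fills the spectrum of the planar layer
if the submanifold has Euclidean volume growth, obeys an integral Laplacian comparison,
and its curvature and the twist of the cross-section vanish at infinity
and either belong to $L^{n+1}$ or decay like $r^{-\alpha}$ with $\alpha>1/2$.
Nothing is assumed about derivatives of the curvature.
For surfaces with integrable Gauss curvature, and for graphs,
the absolutely continuous part of the Hamiltonian is then
unitarily equivalent to the planar one.
An example shows that the exponent $1/2$ cannot be lowered.
\end{abstract}

%---------------------%
\section{Introduction}
%---------------------%

A particle confined by hard walls to a region $\Omega$ around
an $n$-dimensional submanifold $\Sigma$ of $\Real^{n+d}$
is governed by the Dirichlet Laplacian $H:=-\Delta_D^\Omega$.
If all normal sections of $\Omega$ are congruent to one bounded domain
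$\omega\subset\Real^d$, we call $\Omega$ a \emph{quantum layer}.
The case $(n,d)=(2,1)$ models a curved semiconductor film.
Eigenfunctions of $H$ are the \emph{bound states} of the particle.
The \emph{propagating states} form the absolutely continuous subspace of $H$.

Let $E_1<E_2\le\dots$ be the Dirichlet eigenvalues of $\omega$.
Krej\v{c}i\v{r}\'{\i}k and Lu \cite{KL} proved that
\begin{equation}\label{ess}
  \sigma_\mathrm{ess}(H)=[E_1,\infty)
\end{equation}
whenever the second fundamental form of $\Sigma$
and the twisting of the cross-section tend to zero at infinity.
This identifies the energies at which propagation is conceivable.
It does not show that propagation takes place at any of them,
since the half-line could be filled by dense eigenvalues
or by singular continuous spectrum.
The statement with the desired physical meaning is
\begin{equation}\label{ac}
  \sigma_\mathrm{ac}(H)=[E_1,\infty)\,.
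\end{equation}
Better still, one would like to know that
the absolutely continuous part of $H$ cannot be told apart
from the Hamiltonian of the planar layer:
\begin{equation}\label{equiv}
  H_\mathrm{ac}\quad\mbox{is unitarily equivalent to}\quad
  -\Delta_D^{\Real^n\times\omega}\,.
\end{equation}
Curvature enters the metric of $\Omega$ at first order.
At that order, however, it only couples the lowest transverse mode to the higher ones,
and its effect on the lowest mode itself is quadratic.
This suggests that square-summable decay should suffice for \eqref{ac} and \eqref{equiv}.
We prove theorems of this kind, and we show that mere decay does not suffice.

%---------------------------------------------%
\subsection{Previous results and our strategy}
%---------------------------------------------%

Most of the literature on layers concerns eigenvalues below $E_1$;
see \cite{DEK,CEK,LL,LR}.
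For surfaces, its usual hypotheses are that the curvatures vanish at infinity
and that the Gauss curvature is integrable.
The nature of the essential spectrum was analysed for tubes about curves
by Krej\v{c}i\v{r}\'{\i}k and Tiedra de Aldecoa \cite{KT},
using Mourre theory and decay of the curvatures together with their derivatives.
For manifolds without boundary, Donnelly \cite{Don} treated
asymptotically Euclidean ends under pointwise conditions on an exhaustion function.
For layers with $n\ge2$ we know of no published result
giving \eqref{ac} without a symmetry or a model end
approached at a short-range or symbol-type rate.

Slow decay is delicate in several dimensions.
Deift and Killip \cite{DK} showed that $L^2$ potentials on the line
preserve the absolutely continuous spectrum,
but Simon's multidimensional version of this statement
has recently been disproved by Becker and Yang \cite{BY}.
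Positive results for Schr\"odinger operators with additional structure
are due to Denisov \cite{D1,D2} and to Laptev, Naboko and Safronov \cite{LNS1,LNS2}.
From Denisov we take the idea of regarding
the amplitude of the resolvent at spatial infinity
as a vector-valued holomorphic function of the momentum
and using the subharmonicity of its logarithm.
Localising such arguments to a triangle goes back to Killip \cite{Kil}.
To apply the idea to a layer, two things have to be done:
\begin{enumerate}
\item[(i)] bound the amplitude from above for complex momenta;
\item[(ii)] show that it does not vanish at one imaginary momentum.
\end{enumerate}

\paragraph{\emph{Ad} (i).}
For a non-negative Schr\"odinger operator the bound follows from finite speed of propagation.
Here that argument is unavailable.
The operator $H-E_1$ may have infinitely many negative eigenvalues,
and paths along the inner wall of a bent layer are shorter than paths on $\Sigma$,
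by an amount that is of first order in the curvature and need not be summable.
We show that, at bounded energies, both effects are compensated
by a bounded change of the phase function (Proposition~\ref{P1}).
The argument uses only quadratic forms, as in \cite{KL},
so no bound on derivatives of the curvature is needed.
The exponent $n+1$ comes from the Michael--Simon inequality \cite{MS}.
It matches the condition $V_-\in L^{(n+1)/2}$ of \cite{LNS2},
with the squared curvature playing the role of the potential.

\paragraph{\emph{Ad} (ii).}
The geodesics of $\Sigma$ may focus and its cut locus may be unbounded,
so there is no explicit outgoing wave.
We bound the Green function of $\Sigma$ from below in an averaged sense
(Lemma~\ref{L3}) and lift it to the layer by the estimate from step~(i).

%------------------------------------------------%
\subsection{The general setting and main results}
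%------------------------------------------------%Let $n\ge2$ and $d\ge1$.
Let $(\Sigma,g)$ be a smooth, connected, complete, non-compact manifold of dimension $n$,
isometrically immersed in $\Real^{n+d}$.
We write $S$ for its second fundamental form,
$S_u$ for the shape operator of a normal vector $u$,
and $\nabla^\perp$ for the normal connection.
Let $\omega\subset\Real^d$ be any bounded connected open set
and $\chi>0$ its normalised Dirichlet ground state.
We require $\Sigma$ to pass through the centre of mass of this state,
\begin{equation}\label{centre}
  \int_\omega u\,\chi(u)^2\,du=0\,.
\end{equation}
This is automatic if $\omega=-\omega$.

\begin{definition}
An open subset $\Omega$ of the normal bundle of $\Sigma$ is a \emph{layer} if
\begin{enumerate}
\item each fibre $\Omega_x$ is the image of $\omega$
under a linear isometry $\Real^d\to T_x^\perp\Sigma$;
\item the parallel transport of some smooth metric connection $D$
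on the normal bundle maps fibres of $\Omega$ onto fibres;
\item $\sup_{(x,u)\in\Omega}|S_u|<1$.
\end{enumerate}
The one-form $\tau:=\nabla^\perp-D$ is the \emph{twist}.
We equip $\Omega$ with the pull-back $G$ of the Euclidean metric under $(x,u)\mapsto x+u$,
and $H$ denotes the Dirichlet Laplacian of $(\Omega,G)$.
\end{definition}

If $\omega$ is a ball, we take $D=\nabla^\perp$ and there is no twist.
If the layer is described by a global orthonormal normal frame, $\tau$ is its connection matrix.
Our intrinsic hypothesis is the following.

\begin{definition}\label{Dref}
Let $g_0$ be a smooth complete metric on $\Sigma$
and $r$ the $g_0$-distance from a point $o$.
We call $g_0$ a \emph{reference metric} if
\begin{enumerate}
\item $\liminf_{t\to\infty}t^{-n}\vol_{g_0}\{r<t\}>0$;
\item $\Delta_{g_0}r\le(n-1)/r+\nu$ weakly on $\Sigma\setminus\{o\}$,
with a locally bounded $\nu\ge0$ such that
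$\int_{r>1}\nu\,r^{1-n}\,d\vol_{g_0}<\infty$.
\end{enumerate}
\end{definition}

Condition~2 holds for metrics of non-negative Ricci curvature,
in particular for convex hypersurfaces,
and for all surfaces with integrable Gauss curvature (Lemma~\ref{L4}).
Usually $g_0=g$. For a graph one can take the Euclidean metric of the base.
We measure the deformation of the layer by
\[
  \eta:=|S|+|\tau|+|g-g_0|^{1/2}\,.
\]

\begin{Theorem}\label{T1}
Let $\Omega$ be a layer and $g_0$ a reference metric.
Assume that $\eta$ vanishes at infinity and that
\begin{equation}\label{decay}
  \eta(x)\le\eta_1(x)+\eta_2(r(x))
  \qquad\mbox{with}\qquad
  0\le\eta_1\in L^{n+1}(\Sigma)\,,\quad 0\le\eta_2\in L^2(0,\infty)\,.
\end{equation}
Then
\[
  \sigma_\mathrm{ac}(H)=\sigma_\mathrm{ess}(H)=[E_1,\infty)\,,
\]
and the absolutely continuous spectrum has positive multiplicity
at almost every energy above $E_1$.
\end{Theorem}

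\begin{Theorem}\label{T2}
Assume in addition that $(\Sigma,g_0)$ is a surface with integrable Gauss curvature
or the Euclidean space $\Real^n$. Then \eqref{equiv} holds.
\end{Theorem}

For the physical case this reads as follows.
We denote by $K$, $M$ and $e(\Sigma)$ the Gauss curvature,
the mean curvature and the Euler characteristic.

\begin{Theorem}\label{T3}
Let $\Sigma$ be a complete non-compact surface in $\Real^3$
whose curvatures vanish at infinity,
and let $\Omega$ be a layer about it with $\omega=(-a,a)$.
Then \eqref{equiv} holds in each of the following cases:
\begin{enumerate}
\item $K$ is integrable, $\int_\Sigma K<2\pi e(\Sigma)$,
and either $M\in L^3(\Sigma)$ or $M=O(r^{-\alpha})$ for some $\alpha>1/2$;
\item $\int_\Sigma|S|^2<\infty$.
\end{enumerate}
\end{Theorem}

Case~1 includes conical ends, where $M$ is of order $1/r$.
The non-strict form of its second condition is the Cohn-Vossen inequality, which always holds.

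Theorem~\ref{T2} also gives \eqref{equiv} for the layer about the graph
of any smooth $f:\Real^n\to\Real$ with
$|\nabla f|+|\nabla^2f|=O(|x|^{-\alpha})$, $\alpha>1/2$.
This exponent is the right one.

\begin{Theorem}\label{T4}
Let $\omega=(-a,a)$, let $0<\alpha<1/2$, and let $I\subset(E_2,E_3)$ be a compact interval.
There is a smooth radial function $f$ on $\Real^2$ with
$|\nabla f|+|\nabla^2f|=O(|x|^{-\alpha})$
such that the layer about its graph has no absolutely continuous spectrum
in the interior of $I$.
\end{Theorem}

This layer satisfies the hypotheses of \cite{KL},
so those hypotheses imply \eqref{ess} but not \eqref{ac}.

Several questions are not settled here.
We do not exclude singular spectrum embedded in $[E_1,\infty)$.
We do not treat surfaces such as the paraboloid,
for which the Cohn-Vossen inequality is an equality.
Finally, for $n=2$, Theorem~\ref{T4} rules out replacing $L^3$ in \eqref{decay}
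by $L^p$ with $p>4$, but the range $3<p\le4$ remains open.

%------------------------------------%
\subsection{The content of the paper}
%------------------------------------%

Section~\ref{Sec.pre} contains the expansion of the metric in Fermi coordinates
and three lemmas about the base manifold.
In Section~\ref{Sec.proofs} we carry out steps (i) and (ii)
and prove Theorems~\ref{T1}--\ref{T4}.
The abstract criterion that turns the two steps into spectral information
is proved in Appendix~\ref{App}.

%----------------------%
\section{Preliminaries}\label{Sec.pre}
%----------------------%

Until the proof of Theorem~\ref{T3} we work under the hypotheses of Theorem~\ref{T1}.
The connection $D$ splits a tangent vector of $\Omega$ at $(x,u)$
into a horizontal part $X\in T_x\Sigma$ and a vertical part $Y\in T_x^\perp\Sigma$.
In these terms
\begin{equation}\label{metric}
  |(X,Y)|_G^2=|X-S_uX|_g^2+|Y+\tau(X)u|^2\,.
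\end{equation}
We compare $G$ with the metric $G_0$ given by $|X|_{g_0}^2+|Y|^2$.
The two are uniformly equivalent, and so are $g$ and $g_0$.
\emph{Unless a subscript says otherwise,
gradients, norms and integrals refer to $g_0$ on $\Sigma$ and to $G_0$ on $\Omega$.}
Functions on $\Sigma$ are also regarded as functions on $\Omega$.
The letters $c$ and $C$ stand for positive constants whose values may change.

Every symmetry of $\omega$ preserves $\chi$,
so $\chi$ is a well-defined function on $\Omega$, invariant under parallel transport.
For $\psi\in H_0^1(\Omega)$ we write
\[
  \psi=\psi_0\,\chi+\psi_\perp\,,\qquad
  \psi_0(x):=\int_{\Omega_x}\psi\,\chi\,du\,.
\]
The horizontal gradient of $\psi_0\chi$ is $\chi\nabla\psi_0$,
and that of $\psi_\perp$ is orthogonal to $\chi$ in each fibre.
Since $E_2>E_1$, it follows that
\begin{equation}\label{gap}
  \|\nabla\psi\|^2-E_1\|\psi\|^2
  \ge c\,\big(\|\nabla\psi_0\|^2+\|\psi_\perp\|_{H^1}^2\big)\,.
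\end{equation}
For $\kappa>0$ consider the form of $H-E_1+\kappa^2$,
\[
  \fa_\kappa(\psi,\varphi):=\int_\Omega
  \big(\langle\nabla\psi,\nabla\varphi\rangle_G+(\kappa^2-E_1)\,\psi\overline\varphi\big)\,d\vol_G\,,
\]
and let $\fa_\kappa^0$ be the same form for $G_0$.
Integrating over the fibres first, we write
\[
  \fa_\kappa(\psi,\varphi)-\fa^0_\kappa(\psi,\varphi)=\int_\Sigma\fd_\kappa(\psi,\varphi)\,.
\]
We also introduce the following functions on $\Sigma$:
\[
  A_\psi:=|\psi_0|+|\nabla\psi_0|\,,\qquad
  B_\psi(x):=\Big(\int_{\Omega_x}\big(|\psi_\perp|^2+|\nabla\psi_\perp|^2\big)\,du\Big)^{1/2}.
\]

\begin{Lemma}\label{L1}
Uniformly for bounded $\kappa$,
\[
  |\fd_\kappa(\psi,\varphi)|\le
  C\big(\eta^2A_\psi A_\varphi+\eta A_\psi B_\varphi+\eta B_\psi A_\varphi+\eta B_\psi B_\varphi\big)\,.
\]
\end{Lemma}

\begin{proof}
By \eqref{metric}, the ratio of the volume elements of $G$ and $G_0$ is
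$J=1-\tr S_u+O(\eta^2)$.
A covector with horizontal part $\xi$ and vertical part $\xi'$ satisfies
\[
  J\,|(\xi,\xi')|_G^2=(1-\tr S_u)(|\xi|^2+|\xi'|^2)+2\langle S_u\xi,\xi\rangle
  -2\langle\tau(\xi)u,\xi'\rangle+O(\eta^2)(|\xi|^2+|\xi'|^2)\,.
\]
All coefficients of $\fa_\kappa-\fa_\kappa^0$ are thus $O(\eta)$,
which gives the three terms containing $B$.

In $\fd_\kappa(\psi_0\chi,\varphi_0\chi)$, the terms of first order are multiples of
\[
  \int_\omega u\,\chi^2\,,\qquad\int_\omega u\,|\nabla\chi|^2\,,\qquad
  \int_\omega\chi\,\langle Zu,\nabla\chi\rangle
\]
with a skew-symmetric matrix $Z$.
The first integral vanishes by \eqref{centre}.
Testing the equation of $\chi$ with $u\chi$ shows that the second equals
$E_1\int u\chi^2-\frac12\int\nabla(\chi^2)=0$.
The third equals $\frac12\int\mathrm{div}(\chi^2Zu)=0$.
\end{proof}

The decay hypothesis \eqref{decay} is used only through the next inequality.

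\begin{Lemma}\label{L2}
For every $\theta>0$ there are $R>0$ and an integrable function
$m_0:[0,\infty)\to[0,\theta]$ such that
\[
  \int_{r>R}\eta^2|\varphi|^2\le\theta\int_\Sigma|\nabla\varphi|^2+\int_\Sigma m_0(r)\,|\varphi|^2
  \qquad\mbox{for all }\varphi\in H^1(\Sigma)\,.
\]
\end{Lemma}

\begin{proof}
We may assume that $\eta_2$ vanishes at infinity,
after replacing $\eta_2(t)$ by its minimum with $\sup_{r=t}\eta$.
The Michael--Simon inequality \cite{MS} states that
$\|\varphi\|_{n/(n-1)}\le C\int(|\nabla\varphi|+|S||\varphi|)$
for compactly supported $\varphi$.
Applying it to $|\varphi|^{2(n+1)/n}$ and using H\"older's inequality, we get
\begin{equation}\label{GN}
  \|\varphi\|_{2(n+1)/(n-1)}^2\le
  C\,\|\varphi\|^{2/(n+1)}\big(\|\nabla\varphi\|^2+\|\eta\varphi\|^2\big)^{n/(n+1)}.
\end{equation}

Fix a small $\gamma>0$.
Let $\mu$ be the image under $r$ of the measure $\eta_1^{n+1}1_{\{r>R\}}\,d\vol$,
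with $R$ so large that its total mass is at most $\gamma$.
It has no atoms, and we may suppose it is non-zero.
Starting from $R$, choose consecutive intervals $I_i$ of lengths $l_i$
with $l_i\,\mu(I_i)=\gamma$, for as long as some mass remains.
Then $\sum_il_i^{-1}\le1$. The function
\[
  l(t):=\inf_i\big(l_i+\dist(t,I_i)\big)
\]
is $1$-Lipschitz, $l\ge1$, and $\int l^{-2}\,dt\le3\sum_il_i^{-1}\le3$.
Any $I_i$ that meets $J_t:=[t-l(t)/2,t+l(t)/2]$ has $l_i\ge l(t)/2$.
There are therefore at most four of them, and $\mu(J_t)\le8\gamma/l(t)$.

Put $s_0:=0$ and $s_{j+1}:=s_j+l(s_j)/4$.
Take cut-offs $\zeta_j$ with values in $[0,1]$, supported in $J_{s_j}$,
equal to one on its middle half, and with $|\zeta_j'|\le4/l(s_j)$.
The middle halves cover $[0,\infty)$.
On $J_{s_j}$ the function $l$ is comparable to $l(s_j)$,
so these intervals have bounded overlap.
H\"older's inequality, \eqref{GN} and Young's inequality give,
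for $\varphi_j:=\zeta_j(r)\varphi$,
\[
  \int_{r>R}\eta_1^2|\varphi_j|^2\le C\gamma^{2/(n+1)}
  \big(l(s_j)^{-2}\|\varphi_j\|^2+\|\nabla\varphi_j\|^2+\|\eta\varphi_j\|^2\big)\,.
\]
Summing over $j$, we obtain
\[
  \int_{r>R}\eta^2|\varphi|^2\le C\gamma^{2/(n+1)}
  \int_\Sigma\big(|\nabla\varphi|^2+l(r)^{-2}|\varphi|^2+\eta^2|\varphi|^2\big)
  +2\int_{r>R}\eta_2(r)^2|\varphi|^2\,,
\]
with $C$ independent of $\gamma$ and $R$.
For small $\gamma$, the contribution of $\eta^2|\varphi|^2$ over $\{r>R\}$
is absorbed on the left.
The lemma follows, for $\gamma$ small and $R$ large, with
$m_0=C\gamma^{2/(n+1)}\big(l^{-2}+\|\eta\|_\infty^21_{[0,R]}\big)+4\eta_2^2\,1_{(R,\infty)}$.
\end{proof}

We turn to the reference metric.
Test condition~2 of Definition~\ref{Dref} with $r^{1-n}\zeta(r)$,
where $\zeta$ is piecewise linear, equal to one on $[2,t]$ and zero outside $[1,t+1]$.
This gives
\begin{equation}\label{area}
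  \sup_{t\ge1}\int_{t<r<t+1}r^{1-n}<\infty\,.
\end{equation}
We call a measurable set $Z\subset\Sigma$ \emph{thick} if
\[
  \liminf_{\eps\to0}\ \eps\int_{Z\cap\{r>1\}}e^{-\eps r}r^{1-n}>0\,.
\]
Restricting the integral to $\{r<1/\eps\}$ and using condition~1,
we see that $\Sigma$ itself is thick.

\begin{Lemma}\label{L3}
Let $\kappa>0$ and $U:=(-\Delta_{g_0}+\kappa^2)^{-1}f_0$,
where $f_0\in C_0^\infty(\Sigma)$ is non-negative and not identically zero.
Then, for every thick set $Z$,
\[
  \liminf_{\eps\to0}\ \eps\int_Ze^{2(\kappa-\eps)r}\,U^2>0\,.
\]
\end{Lemma}

\begin{proof}
We have $U>0$, and $e^{br}U\in H^1(\Sigma)$ for $b<\kappa$ by Agmon's estimate \cite{Ag}.
For $0<\eps\le\kappa/2$ put
\[
  \Phi_-:=e^{-\kappa r}r^{-(n-1)/2}\,,\qquad
  \Phi_+:=e^{(\kappa-\eps)r}r^{-(n-1)/2}\,,\qquad \nu_1:=\nu+r^{-2}\,.
\]
For large $r$, the function $\Phi_-$ decreases in $r$ and $\Phi_+$ increases.
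Hence the one-sided bound on $\Delta r$ gives, weakly on $\{r>R\}$,
\[
  \Delta\Phi_-\ge(\kappa^2-C\nu_1)\Phi_-\,,\qquad
  \Delta\Phi_+\le\big((\kappa-\eps)^2+C\nu_1\big)\Phi_+\,,
\]
with $C$ independent of $\eps$ and of the large number $R$.

Choose $\Lambda$ with $\Lambda U>\Phi_-$ on $\{R\le r\le R+1\}$
and let $w:=(\Phi_--\Lambda U)_+1_{\{r>R\}}$.
Then $0\le w\le\Phi_-$.
Since $\Delta U\le\kappa^2U$, Kato's inequality gives
$\Delta w\ge\kappa^2w-C\nu_1\Phi_-$ on $\{r>R\}$.
We test this with $\Phi_+$, and the inequality for $\Phi_+$ with $w$.
Cut-offs at infinity can be removed thanks to \eqref{area} and Agmon's estimate.
The result is
\[
  \kappa^2\int w\Phi_+-C\int_{r>R}\nu_1\Phi_-\Phi_+
  \le-\int\langle\nabla w,\nabla\Phi_+\rangle
  \le(\kappa-\eps)^2\int w\Phi_++C\int_{r>R}\nu_1\Phi_-\Phi_+\,.
\]
Thus $\eps\int w\Phi_+\le C\int_{r>R}\nu_1r^{1-n}$.
As $\Lambda U\ge\Phi_--w$ on $\{r>R\}$,
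\[
  \Lambda\,\eps\int_{Z\cap\{r>R\}}U\Phi_+
  \ge\eps\int_{Z\cap\{r>R\}}e^{-\eps r}r^{1-n}-C\int_{r>R}\nu_1r^{1-n}\,.
\]
The last integral tends to zero as $R\to\infty$.
We fix $R$ so that the right-hand side has a positive lower limit as $\eps\to0$.
By the Cauchy--Schwarz inequality and \eqref{area},
the square of the left-hand side is at most $C\eps\int_Ze^{(2\kappa-\eps)r}U^2$.
It remains to replace $\eps$ by $2\eps$.
\end{proof}

To control the multiplicity we need to separate directions at infinity.

\begin{definition}
An \emph{angular family of size $p$} consists of locally Lipschitz functions
$\Theta_1,\dots,\Theta_p:\Sigma\setminus\{o\}\to[0,1]$ such that
$\Theta_i\Theta_j=0$ for $i\ne j$, the sets $\{\Theta_j=1\}$ are thick, and
\[
  \langle\nabla\Theta_j,\nabla r\rangle=0\,,\qquad|\nabla\Theta_j|\le C/r
  \qquad\mbox{almost everywhere.}
\]
\end{definition}

The constant $1$ is always an angular family of size one.
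On $\Real^n$, functions of $x/|x|$ provide families of every size.

\begin{Lemma}\label{L4}
Let $(\Sigma,g_0)$ be a complete surface with integrable Gauss curvature $K$
that satisfies condition~1 of Definition~\ref{Dref}.
Then $g_0$ is a reference metric and has angular families of every size.
\end{Lemma}

\begin{proof}
In polar coordinates about $o$ we have $g_0=dr^2+y^2d\vartheta^2$ for $r<\mathsf c(\vartheta)$,
where the cut distance $\mathsf c$ is continuous with values in $(0,\infty]$.
The Jacobi equation gives $\partial_r(r\,\partial_ry-y)=-rKy$,
so $\partial_r(y/r)\le r^{-2}\int_0^rtK_-y\,dt$. Integrating,
\begin{equation}\label{Jac}
  \int_0^{2\pi}\!\!\int_0^{\mathsf c(\vartheta)}\big(\partial_r(y/r)\big)_+\,dr\,d\vartheta
  \le\int_\Sigma K_-<\infty\,.
\end{equation}
Since $\Delta r\le\partial_ry/y$ weakly,
condition~2 holds with $\nu:=(\partial_ry/y-1/r)_+$.

By \eqref{Jac}, $y/r$ is dominated by an integrable function of $\vartheta$,
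and it converges as $r\to\infty$ along almost every ray from $o$.
By condition~1 and dominated convergence,
the limit is positive for a set of rays of positive measure.
So for some $c_0>0$ the closed set of directions
\[
  \mathcal R:=\{\vartheta:\ \mathsf c(\vartheta)=\infty,\ \
  y(r,\vartheta)\ge c_0r\mbox{ for all }r\}
\]
has positive measure.

By Huber's theorem \cite{Hub}, the complement of some compact subset of a ball $\{r<R\}$
is a finite union of half-cylinders.
Choose a closed arc of directions on which $\mathsf c>R$
and which meets $\mathcal R$ in a set $\mathcal R'$ of positive measure.
Any two rays with directions in $\mathcal R'$ form a curve that separates $\Sigma$.
Indeed, up to radius $R$ they bound an embedded sector,
and from there on they run to infinity in the same half-cylinder.
No other minimising geodesic from $o$ meets these rays again.
Hence the directions of all minimising geodesics from $o$ to a given cut point
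lie in a single component of the complement of $\mathcal R'$ in the circle.

For $\vartheta$ in the arc, let $F(\vartheta)$ be the measure
of the part of $\mathcal R'$ that precedes $\vartheta$.
Take Lipschitz functions $b_1,\dots,b_p$ with values in $[0,1]$
and disjoint supports in $(0,|\mathcal R'|)$, each equal to one on some interval.
Put $\Theta_j:=b_j(F(\vartheta))$ on the arc and $\Theta_j:=0$ for other directions.
As a function of $\vartheta$, this is constant on each component
of the open complement of $\mathcal R'$.
It therefore extends to a function on $\Sigma\setminus\{o\}$
that is locally constant near the cut locus.
Away from the cut locus,
$|\nabla\Theta_j|\le C\,1_{\mathcal R'}(\vartheta)/y\le C/(c_0r)$.
Finally, $\{\Theta_j=1\}$ contains the rays from a subset of $\mathcal R'$
of positive measure, so it is thick.
\end{proof}

%---------------%
\section{Proofs}\label{Sec.proofs}
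%---------------%

Both steps of our strategy rest on the following weighted estimate.
Given a function $m\ge0$ on $[0,\infty)$, we write
\[
  \tn{v}^2:=\int_\Sigma\big(|\nabla v_0|^2+m(r)|v_0|^2\big)+\|v_\perp\|_{H^1}^2\,.
\]

\begin{prop}\label{P1}
Let $0<\kappa_-<\kappa_+$.
There are $R_0\ge1$, $c>0$ and an integrable function $m$
with $c(1+t)^{-2}\le m(t)\le1/2$ such that
\begin{equation}\label{Hardy}
  \int_{r>R_0}\eta^2|\varphi|^2\le\int_\Sigma\big(|\nabla\varphi|^2+m(r)|\varphi|^2\big)
  \qquad\mbox{for }\varphi\in H^1(\Sigma)
\end{equation}
and such that the following holds.
Let $\kappa\in[\kappa_-,\kappa_+]$, $s\in[0,1]$,
and let $\beta$ be a bounded real Lipschitz function on $\Sigma$
with $|\nabla\beta|\le s\kappa\,(1-m(r))$. Then
\begin{equation}\label{coercive}
  \re\fa_\kappa(e^{-\beta}v,e^\beta v)
  =\int_\Omega\Big(|\nabla v|_G^2+\big(\kappa^2-E_1-|\nabla\beta|_G^2\big)|v|^2\Big)d\vol_G
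  \ge c\,\big(\tn v^2+(1-s)\|v\|^2\big)
\end{equation}
for all $v$ in the space
$\mathcal V:=\{v\in H_0^1(\Omega):\ v=0\mbox{ on }\{r\le R_0\}\}$.
\end{prop}

\begin{proof}
Let $0<\theta\le1/4$ and apply Lemma~\ref{L2} with $\theta^3$ in place of $\theta$.
Choose $R_0\ge\max(R,1)$ such that $\eta\le\theta$ on $\{r>R_0\}$, and put
$m(t):=\theta^{-2}m_0(t)+\theta(1+t)^{-2}\le2\theta$.
Then \eqref{Hardy} holds even with an extra factor $\theta^2$ on the right. Consequently,
\begin{equation}\label{etaA}
  \int_{r>R_0}\eta^2A_v^2\le4\theta^2\,\tn v^2\,.
\end{equation}

The identity in \eqref{coercive} is a direct computation, valid for $G_0$ as well.
We have $\kappa^2-|\nabla\beta|^2\ge\frac12\kappa_-^2(1-s+m)$, so \eqref{gap} gives
\[
  \re\fa_\kappa^0(e^{-\beta}v,e^\beta v)\ge c_1\big(\tn v^2+(1-s)\|v\|^2\big)
\]
with $c_1$ independent of $\theta$.
Next, $A_{e^{\pm\beta}v}\le Ce^{\pm\beta}A_v$ and likewise for $B$.
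Lemma~\ref{L1} and \eqref{etaA} therefore yield
\[
  \int_\Sigma|\fd_\kappa(e^{-\beta}v,e^\beta v)|
  \le C\int_{r>R_0}\big(\eta^2A_v^2+\eta A_vB_v+\eta B_v^2\big)\le C_1\theta\,\tn v^2\,,
\]
again with $C_1$ independent of $\theta$.
We choose $\theta\le c_1/(2C_1)$.
\end{proof}

With $m$ as in the proposition, we define the \emph{phase function} and its truncations,
\[
  \rho:=\int_0^r(1-m(t))\,dt\,,\qquad\rho_L:=\min(\rho,L)\,.
\]
The integrability of $m$ means precisely that $r-\rho$ is bounded.
Step~(i) is the next statement.

\begin{prop}\label{P2}
Let $f\in L^2(\Omega)$ have bounded support.
Let $\kappa_-\le|k|\le\kappa_+$ and $0<\eps\le\im k$,
with $E_1+k^2\notin\sigma(H)$.
Then $\psi:=(H-E_1-k^2)^{-1}f$ satisfies
\[
  \eps\,\big\|e^{(\im k-\eps)\rho}\psi\big\|^2\le C\,(1+\|\psi\|^2)
\]
with $C$ independent of $k$ and $\eps$.
\end{prop}

\begin{proof}
Take $\zeta\in C^\infty(\Sigma)$ vanishing on $\{r\le R_0\}$
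and equal to one outside a compact set. Then
\[
  F:=(H-E_1-k^2)(\zeta\psi)=\zeta f-2\langle\nabla\psi,\nabla\zeta\rangle_G-(\Delta_G\zeta)\psi
\]
is supported in a fixed bounded set, and $\|F\|\le C(1+\|\psi\|)$.

Put $b:=\im k$, $s:=1-\eps/b$ and $v:=e^{-isk\rho_L}\zeta\psi\in\mathcal V$.
We test the equation with
$\varphi:=e^{is\bar k\rho_L}v=e^{2(b-\eps)\rho_L}\zeta\psi$. This gives
\[
  \int_\Omega\Big(|\nabla v|_G^2-E_1|v|^2
  -k^2\big(1-s^2|\nabla\rho_L|_G^2\big)|v|^2\Big)d\vol_G+kX
  =\int_\Omega F\,\overline\varphi\,d\vol_G\,,
\]
where $X:=-2s\im\int v\,\langle\nabla\rho_L,\nabla v\rangle_G\,d\vol_G$ is real.
Divide by $k$ and take imaginary parts.
The term $X$ disappears, and the left-hand side becomes
\[
  -\frac b{|k|^2}\,\re\fa_{|k|}(e^{-\beta}v,e^\beta v)
  \qquad\mbox{with}\qquad\beta:=s|k|\rho_L\,.
\]
By \eqref{coercive} and $b(1-s)=\eps$, we get $\eps\|v\|^2\le C(1+\|\psi\|^2)$.
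Since $|v|=e^{(b-\eps)\rho_L}|\zeta\psi|$, it remains to let $L\to\infty$
and to add the part $(1-\zeta)\psi$, whose support is bounded.
\end{proof}

Step~(ii) is the following.

\begin{prop}\label{P3}
Let $\kappa\in[\kappa_-,\kappa_+]$ with $\kappa^2>E_1$,
and suppose there is an angular family of size $p$.
Then there are $f_1,\dots,f_p\in L^2(\Omega)$ with bounded supports
such that $w_j:=(H-E_1+\kappa^2)^{-1}f_j$ satisfy
\[
  \liminf_{\eps\to0}\ \det\Big(\eps\int_\Omega e^{2(\kappa-\eps)\rho}\,
  w_i\overline{w_j}\,d\vol_G\Big)_{i,j=1}^p>0\,.
\]
\end{prop}

\begin{proof}
Let $U$ be as in Lemma~\ref{L3} and $V:=e^{\kappa\rho}U$.
Testing the equation of $U$ with $e^{2\kappa\rho_L}U$, we find that
\[
  \int_\Sigma\Big(|\nabla(e^{\kappa\rho_L}U)|^2
  +\kappa^2\big(1-|\nabla\rho_L|^2\big)e^{2\kappa\rho_L}U^2\Big)
  =\int_\Sigma f_0\,e^{2\kappa\rho_L}U
\]
is bounded in $L$. Here $1-|\nabla\rho_L|^2\ge m(r)$.
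Using \eqref{Hardy} and letting $L\to\infty$, we conclude that
\begin{equation}\label{tail}
  e_R^2:=\int_{r>R}\Big(|\nabla V|^2+(\eta^2+r^{-2})V^2\Big)
  \longrightarrow0\qquad\mbox{as }R\to\infty\,.
\end{equation}

Our approximate solutions on $\{r>R_0\}$ are $W_j:=\Theta_jU\chi$.
Let $R>R_0$ be such that $f_0$ is supported in $\{r<R\}$.
For $\varphi\in\mathcal V$ define
\[
  \Lambda_j(\varphi):=\int_{r>R}\Big(\fd_\kappa(W_j,\varphi)
  +U\,\langle\nabla\Theta_j,\nabla\varphi_0\rangle
  -\overline{\varphi_0}\,\langle\nabla\Theta_j,\nabla U\rangle\Big)\,.
\]
By the equation of $U$, we have $\fa_\kappa(W_j,\varphi)=\Lambda_j(\varphi)$
whenever $\varphi$ vanishes on $\{r\le R\}$.

Let $\beta:=s\kappa\rho_L$ with $s\in[0,1]$, and let $v\in\mathcal V$.
Since $B_{W_j}=0$ and $e^\beta A_{W_j}\le C(V+|\nabla V|)$,
Lemma~\ref{L1} and \eqref{etaA} bound the first term of $\Lambda_j(e^\beta v)$
by $Ce_R\tn v$.
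Since $\nabla\Theta_j$ is orthogonal to $\nabla\rho$,
the other two integrands are bounded by
$Cr^{-1}(V|\nabla v_0|+|v_0||\nabla V|)$.
As $r^{-2}\le Cm(r)$ for $r\ge1$, we arrive at
\begin{equation}\label{Lambda}
  |\Lambda_j(e^\beta v)|\le Ce_R\,\tn v
\end{equation}
with $C$ independent of $R$, $s$ and $L$.

By \eqref{coercive} with $s=0$, the form $\fa_\kappa$ is coercive on $\mathcal V$.
So there is $\tilde w_j\in\mathcal V$ with
$\fa_\kappa(\tilde w_j,\varphi)=-\Lambda_j(\varphi)$ for all $\varphi\in\mathcal V$.
Take $\varphi=e^{2\beta}\tilde w_j$ and $s=1-\eps/\kappa$.
Then \eqref{coercive} and \eqref{Lambda}, applied to $v=e^\beta\tilde w_j$,
give after $L\to\infty$
\begin{equation}\label{corr}
  \eps\,\big\|e^{(\kappa-\eps)\rho}\tilde w_j\big\|^2\le Ce_R^2\,.
\end{equation}

The function $W_j+\tilde w_j$ solves the homogeneous equation over $\{r>R\}$.
Let $\zeta\in C^\infty(\Sigma)$ vanish on $\{r\le R+1\}$
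and equal one outside a compact set.
Then $w_j:=\zeta(W_j+\tilde w_j)$ lies in the domain of $H$,
and $f_j:=(H-E_1+\kappa^2)w_j$ has bounded support.

The functions $\sqrt\eps\,e^{(\kappa-\eps)\rho}\zeta W_j$ are mutually orthogonal,
because $\Theta_i\Theta_j=0$ for $i\ne j$.
By Lemma~\ref{L3} and the boundedness of $r-\rho$,
the lower limits of their norms as $\eps\to0$ are positive.
These limits do not depend on $R$, since bounded sets do not contribute to them.
By \eqref{tail} and \eqref{corr}, for large $R$ the smallest eigenvalue
of the matrix in the statement has a positive lower limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}.]
The inclusion $\sigma_\mathrm{ess}(H)\subset[E_1,\infty)$ is the lower bound of \cite{KL}.
In the present setting it also follows from \eqref{coercive} with $\beta=0$
and arbitrarily small $\kappa$, by the decomposition principle.

Fix $0<t_1<t_2$ and let $T$ and $\kappa$ be as in Appendix~\ref{App}, with $E=E_1$.
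Choose $\kappa_\pm$ so that a neighbourhood of $T$ lies in $\{\kappa_-<|k|<\kappa_+\}$,
and let $\rho$ be the corresponding phase function.
Propositions~\ref{P2} and~\ref{P3} verify the two hypotheses of Theorem~\ref{TA}.
Hence, whenever an angular family of size $p$ exists,
the absolutely continuous spectrum has multiplicity at least $p$
almost everywhere in $[E_1+t_1^2,E_1+t_2^2]$.
We can always take $p=1$, and $t_1,t_2$ are arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}.]
Angular families of every size exist, by Lemma~\ref{L4} in the case of surfaces.
By the previous proof, $H_\mathrm{ac}$ has infinite multiplicity
almost everywhere on $[E_1,\infty)$ and no spectrum elsewhere.
The same is true of $-\Delta_D^{\Real^n\times\omega}$, because $n\ge2$.
Two absolutely continuous operators with the same multiplicity function
are unitarily equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}.]
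Take $g_0=g$, so that $\eta=|S|$.
In case~1, Hartman's formula \cite{Har,SST}
\[
  \lim_{t\to\infty}t^{-2}\vol\{r<t\}=\pi e(\Sigma)-\tfrac12\int_\Sigma K
\]
gives condition~1 of Definition~\ref{Dref}, and Lemma~\ref{L4} applies.
Moreover, $|S|\le2|M|+|2K|^{1/2}$,
and $|K|^{1/2}\in L^2\cap L^\infty\subset L^3$.
So \eqref{decay} holds.

In case~2, $K$ is integrable and $|S|\in L^3$.
Outside a large compact set the $L^2$ norm of $S$ is small,
so the Michael--Simon inequality reduces there to $\|\varphi\|_2\le C\|\nabla\varphi\|_1$.
It follows that geodesic balls of radius $t$ avoiding this set have area at least $ct^2$,
which again gives condition~1.
In both cases Theorem~\ref{T2} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}.]
We surround the origin by corrugated rings that are opaque at prescribed energies.
The principle that such barriers destroy absolutely continuous spectrum
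is due to Simon and Spencer \cite{SS}.

\smallskip\noindent\emph{Step 1: a gap.}
For $\lambda\in I$ put $k_j:=\sqrt{\lambda-E_j}$, $j=1,2$, and $\xi:=k_1+k_2$.
Let $P:H_0^1(\Real\times\omega)\to H^{-1}(\Real\times\omega)$ be given by the form
\[
  \iint\Big((1+\delta u\cos\xi t)\,\partial_tv\,\partial_t\overline\varphi
  +(1-\delta u\cos\xi t)\big(\partial_uv\,\partial_u\overline\varphi
  -\lambda v\overline\varphi\big)\Big)\,dt\,du\,.
\]
We claim that, for small $\delta>0$ and uniformly in $\lambda\in I$,
\begin{equation}\label{Bragg}
  \|v\|_{H^1}\le C\delta^{-1}\|Pv\|_{H^{-1}}\,.
\end{equation}
Let $\chi_1,\chi_2$ be the first two transverse modes.
Let $\Pi$ be the orthogonal projection onto superpositions of the waves
$e^{\pm iqt}\chi_j(u)$ with $|q-k_j|<q_0$, $j=1,2$, where $q_0$ is small and fixed.
For $\delta=0$, the operator $P$ commutes with $\Pi$
and is boundedly invertible on the complementary subspace. Hence
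\begin{equation}\label{off}
  \|(1-\Pi)v\|_{H^1}\le C\big(\|Pv\|_{H^{-1}}+\delta\|v\|_{H^1}\big)\,.
\end{equation}
The perturbation is odd in $u$ and shifts frequencies by $\pm\xi$.
So $\Pi P\Pi$ couples $e^{\pm iqt}\chi_1$, where $q=k_1+x$,
only to $e^{\pm i(q-\xi)t}\chi_2$. On such a pair it acts as the matrix
\[
  \begin{pmatrix}x(2k_1+x)&\delta w(x)\\ \delta w(x)&-x(2k_2-x)\end{pmatrix},
  \qquad
  w(x):=\frac12\Big(q(q-\xi)+\lambda-\frac{E_1+E_2}2\Big)\int_\omega u\chi_1\chi_2\,.
\]
Here we used $\int u\chi_1'\chi_2'=\frac12(E_1+E_2)\int u\chi_1\chi_2$.
Since $w(0)=\frac14(k_1-k_2)^2\int u\chi_1\chi_2\ne0$,
the determinant is at most $-c(x^2+\delta^2)$,
and the inverse matrix has norm at most $C/\delta$. Therefore
\[
  \|\Pi v\|_{H^1}\le C\delta^{-1}\|Pv\|_{H^{-1}}+C\|(1-\Pi)v\|_{H^1}\,.
\]
Together with \eqref{off}, this proves \eqref{Bragg}.

\smallskip\noindent\emph{Step 2: the barriers.}
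Let $t:=|x|$ and fix a small $c_1>0$.
For each sufficiently large $R=2^i$ put $\delta:=R^{-\alpha}$.
Choose $\lambda_1,\dots,\lambda_N\in I$, with $N\le C/\delta$,
such that every point of $I$ is within $c_1\delta$ of one of them.
Divide $[R,2R]$ into $N$ equal intervals $J_1,\dots,J_N$.
On $J_l$ set $f(t):=-\delta\xi^{-2}\cos\xi t$ with $\xi=\xi(\lambda_l)$,
cut off smoothly within unit distance of the endpoints.
Put $f:=0$ for the remaining bounded range of $t$.
Then $f$ has the stated decay.

Fix an angular momentum $\ell\in\mathbb Z$
and write functions in this sector as $t^{-1/2}v(t,u)e^{i\ell\vartheta}$.
Over the part of $J_l$ unaffected by the cut-offs,
the principal curvatures are $\delta\cos\xi t+O(\delta^3)$ and $O(\delta/R)$,
and $1+f'^2=1+O(\delta^2)$.
Up to a constant factor, the form of $H-z$ in this sector
thus differs there from that of $P$, with $\lambda=\lambda_l$,
by a form of norm $O(\delta^2+R^{-1}+|z-\lambda_l|)$ on $H^1$.
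If $c_1$ is small, $R$ is large in terms of $\ell$, and $|z-\lambda_l|\le2c_1\delta$,
then \eqref{Bragg} remains valid with $H-z$ in place of $P$ for functions supported there.

Suppose $\psi$ belongs to this sector and solves $(H-z)\psi=0$ over $J_l$.
Applying the inequality to $\zeta(t)\psi$, with a cut-off satisfying $|\zeta'|\le C/|J_l|$, we get
\[
  \|\zeta\psi\|_{H^1}\le\frac C{\delta|J_l|}\,\|\psi\|_{H^1(\mathrm{supp}\,\zeta)}
  \le CR^{2\alpha-1}\|\psi\|_{H^1(\mathrm{supp}\,\zeta)}\,.
\]
Since $\alpha<1/2$, iterating with finitely many nested cut-offs shows that
the $H^1$ norm of $\psi$ over the middle third of $J_l$
is $O(R^{-\infty})\|\psi\|_{H^1}$.

\smallskip\noindent\emph{Step 3: conclusion.}
Let $H_R$ be the Dirichlet Laplacian in the part $\{t<2R\}$ of the layer.
It has $O(R^2)$ eigenvalues below $E_3$.
By the Borel--Cantelli lemma, almost every $\lambda\in I$ satisfies
$\dist(\lambda,\sigma(H_R))\ge R^{-3}$ for all large $R=2^i$.

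Fix such a $\lambda$ and a function $\varphi$ of bounded support in one sector.
Put $z:=\lambda+iR^{-7}$ and $\psi:=(H_R-z)^{-1}\varphi$,
so that $\|\psi\|_{H^1}\le CR^3$.
Choose $l$ with $|\lambda-\lambda_l|\le c_1\delta$,
and let $\zeta(t)$ decrease from one to zero in the middle third of $J_l$.
By Step~2, $(H-z)(\zeta\psi)-\varphi$ is $O(R^{-\infty})$ in $H^{-1}$.
Hence $\|(H-z)^{-1}\varphi\|_G\le CR^3$, and
\[
  \im\big((H-z)^{-1}\varphi,\varphi\big)_G
  =R^{-7}\|(H-z)^{-1}\varphi\|_G^2\longrightarrow0\,.
\]
So the absolutely continuous part of the spectral measure of $\varphi$ vanishes on $I$.
Such functions $\varphi$ span a dense subspace.
\end{proof}

\appendix
%------------------------------------------------%
\section{A criterion for absolutely continuous spectrum}\label{App}
%------------------------------------------------%

The criterion below is a local, matrix-valued form
of the subharmonicity argument of \cite{D1,D2,Kil}.

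Let $H$ be a non-negative self-adjoint operator in a space $L^2(X)$,
let $\rho:X\to[0,\infty)$ be measurable, and let $E\ge0$.
Given $0<t_1<t_2$, let $T$ be the closed triangle
with vertices $t_1$, $t_2$ and $-t_1+2i(\sqrt E+1)$.
It meets the imaginary axis in a segment lying strictly above $i\sqrt E$.
We fix a point $i\kappa$ in the interior of $T$.
For small $\eps>0$ and $k\in T+i\eps$ we then have
\begin{equation}\label{dist}
  \dist\big(E+k^2,[0,\infty)\big)\ge c\im k\,.
\end{equation}
Given $f_1,\dots,f_p\in L^2(X)$, put $\psi_j(k):=(H-E-k^2)^{-1}f_j$ and
\[
  \Gamma_\eps(k):=\det\Big(\eps\int_Xe^{2(\im k-\eps)\rho}\,
  \psi_i(k)\overline{\psi_j(k)}\Big)_{i,j=1}^p\,.
\]

\begin{Theorem}\label{TA}
Assume that
\begin{enumerate}
\item $\eps\|e^{(\im k-\eps)\rho}\psi_j(k)\|^2\le C(1+\|\psi_j(k)\|^2)$
for all $j$, all small $\eps>0$ and all $k\in T+i\eps$;
\item $\liminf_{\eps\to0}\Gamma_\eps(i\kappa)>0$.
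\end{enumerate}
Then the absolutely continuous spectrum of $H$ has multiplicity at least $p$
almost everywhere in $[E+t_1^2,E+t_2^2]$.
\end{Theorem}

\begin{proof}
Define $\Gamma_{\eps,L}$ like $\Gamma_\eps$, with $\rho_L=\min(\rho,L)$ in place of $\rho$.
It is the squared norm of the exterior product of the vectors
$\sqrt\eps\,e^{-(ik+\eps)\rho_L}\psi_j(k)$,
which are holomorphic in $k$ near $T+i\eps$.
Hence $\log\Gamma_{\eps,L}$ is subharmonic.
The underlying Gram matrices increase with $L$, so $\Gamma_{\eps,L}\uparrow\Gamma_\eps$.
Therefore
\begin{equation}\label{sub}
  \log\Gamma_\eps(i\kappa)\le\int_{\partial T}\log\Gamma_\eps(k+i\eps)\,d\varpi_\eps(k)\,,
\end{equation}
where $\varpi_\eps$ is the harmonic measure of $T$ at $i(\kappa-\eps)$.
By Harnack's inequality, $\frac12\varpi_0\le\varpi_\eps\le2\varpi_0$ for small $\eps$.
The measure $\varpi_0$ has a bounded density with respect to arc length,
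and this density is positive away from the vertices.

We bound the positive part of the integrand.
On the two slanted sides, hypothesis~1, \eqref{dist} and Hadamard's inequality give
$\Gamma_\eps(k+i\eps)\le C(\im k)^{-2p}$, whose logarithm is integrable.
On the base the weight equals one, so
$\Gamma_\eps(t+i\eps)\le\prod_j\eps\|\psi_j(t+i\eps)\|^2$.
By the spectral theorem,
$\int_{t_1}^{t_2}\eps\|\psi_j(t+i\eps)\|^2\,dt\le C\|f_j\|^2$.
Thus $\int\log_+\Gamma_\eps\,d\varpi_\eps$ stays bounded as $\eps\to0$.
By \eqref{sub} and hypothesis~2, so does
$\int_{t_1}^{t_2}\log_-\Gamma_\eps(t+i\eps)\,d\varpi_0(t)$.

Let $\mu_{ij}$ be the spectral measure of the pair $f_i,f_j$,
and $\mu'_{ij}$ the density of its absolutely continuous part.
The point $E+(t+i\eps)^2$ has imaginary part $2t\eps$
and tends to $E+t^2$ non-tangentially.
By Fatou's theorem on Poisson integrals,
\[
  \lim_{\eps\to0}\Gamma_\eps(t+i\eps)
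  =\Big(\frac\pi{2t}\Big)^p\det\big(\mu'_{ij}(E+t^2)\big)
\]
for almost every $t\in[t_1,t_2]$.
By Fatou's lemma, the negative part of the logarithm of this limit is $\varpi_0$-integrable.
Hence the matrix $(\mu_{ij}')$ has rank $p$ almost everywhere
in $[E+t_1^2,E+t_2^2]$, which is the assertion.
\end{proof}

\end{document}
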